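\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\dico{\mathbf{\Phi}}
\newcommand\sensing{\mathbf{\Psi}}
\newcommand\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Restricted Isometries and the Parallelogram Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Rauhut, Schnass and Vandergheynst that multiplying a dictionary by a suitable random matrix barely increases its restricted isometry constants. It is shown, by one use of the parallelogram law, that a single badly distorted vector forces a large volume of vectors to be distorted. Fubini's theorem then finishes the proof, so no net and no approximation argument are needed. The resulting number of measurements is smaller than the one the original proof gives, for all values of the parameters. Further, examples show that the sample bound printed in the original paper needs two corrections in general, and that bound is proved unchanged in the usual range of compressed sensing.
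\end{abstract}

\section{Introduction}

In {\it compressed sensing} one wants to reconstruct a signal $y\in\R^d$ from a short vector of measurements $Ay\in\R^n$. This can be done if $y=\dico x$, where $\dico\in\R^{d\times K}$ is a known, possibly redundant, dictionary and $x$ is $S$-sparse, i.e., has at most $S$ non-zero entries, provided that $\sensing=A\dico$ nearly preserves the length of sparse vectors. The {\it restricted isometry constant} $\delta_S(\sensing)$ measures this property. It is the least number for which
\[
\big|\,\|\sensing x\|^2-\|x\|^2\big|\le \delta_S(\sensing)\,\|x\|^2
\qquad\text{for all $S$-sparse } x,
\]
where $\|\cdot\|$ is the Euclidean norm. For instance, Cand\`es, Romberg and Tao \cite{CRT} showed that Basis Pursuit stably recovers all $S$-sparse vectors once $\delta_{3S}(\sensing)+3\delta_{4S}(\sensing)<2$.

The main result of Rauhut, Schnass and Vandergheynst \cite[Theorem~2.2]{RSV} concerns random matrices $A$ for which $\|Av\|^2$ concentrates around $\|v\|^2$ for each fixed $v$. It says that with high probability
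\begin{equation}\label{eq:goal}
\delta_S(A\dico)\le\delta_S(\dico)+\delta\big(1+\delta_S(\dico)\big)
\end{equation}
when $n$ is roughly of order $\delta^{-2}S\log(K/S)$. The whole difficulty is to pass from one fixed vector to all vectors of a subspace.

In \cite{RSV} this is done by the covering argument of Baraniuk, Davenport, DeVore and Wakin \cite{BDDW}. The simplest proof that we know of is the textbook form of that argument, see \cite[Section~9.1]{FR}, \cite[Lemmas~5.2 and~5.4]{Ver} or the recent account \cite{Lu}. For a subspace of dimension $m$ it has four steps. One chooses a maximal $\rho$-separated subset of the sphere and shows, by packing balls, that it is a net with at most $(1+2/\rho)^m$ points. One takes a union bound over the net. One identifies the worst distortion with the operator norm of a symmetric matrix. Finally one approximates an extremal vector by a net point, bounds the error by $2\rho$ times the same unknown norm, and solves for the norm.

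We want to show that these steps can be replaced by a single identity. The distortion
\[
q(v):=\|Av\|^2-\|v\|^2
\]
is a difference of squared Euclidean norms, so it obeys the parallelogram law
\begin{equation}\label{eq:par}
2q(u)=q(z+u)+q(z-u)-2q(z).
\end{equation}
If $|q(u)|$ is large, then for {\em every} $z$ one of the three terms on the right is large. So one bad vector produces a set of bad vectors of large volume, while by Fubini's theorem the expected volume of that set is small. Of the covering argument we keep only the fact that volume scales with the $m$-th power of the radius.

The ingredients have precedents. Dixon \cite{Dix} estimated matrix norms with random test vectors. Averaging over directions is used in place of nets in \cite{HKZ,LPC,Zhi}; those arguments work with moment generating functions, which the hypothesis of \cite{RSV} does not control. That a polynomial which is large at one point is large on a set of substantial measure is the principle behind Remez-type inequalities \cite{BG}. Recovering a value at $u$ from values at shifted points is familiar from self-correcting programs \cite{BLR} and from Sokal's proof of the uniform boundedness theorem \cite{Sok}. We use none of these results, and we have not found the argument below in the literature.

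One point about the statement has to be made first. The sample bound printed in \cite[Theorem~2.2]{RSV} differs by two slips from the bound derived in its proof, and as printed it is false for some parameters. In Section~\ref{sec:iso} we prove, for all parameters, a theorem stronger than the one derived there. That section is the complete proof. In Section~\ref{sec:printed} we deduce the printed version, constant included, in a range that contains $\delta\le1/2$, $K\ge 9S$, and we give examples showing that both $\delta$ and $K/S$ have to be restricted.

\section{Isometry Constants without Nets}\label{sec:iso}

As in \cite{RSV}, our only assumption on the random $n\times d$ matrix $A$ is that for some $c>0$ and every $v\neq0$
\begin{equation}\label{eq:conc}
\P\big(|q(v)|\ge\eps\|v\|^2\big)\le 2e^{-cn\eps^2/2},\qquad \eps\in(0,1/3).
\end{equation}
The standard examples are the Gaussian and Bernoulli ensembles, whose entries are independent $\mathcal N(0,1/n)$ variables, respectively independent random signs divided by $\sqrt n$. Both satisfy \eqref{eq:conc} with $c=7/18$, see \cite{Ach,BDDW}. Letting $\eps$ increase to $1/3$ we see that \eqref{eq:conc} implies
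\begin{equation}\label{eq:conc2}
\P\big(|q(v)|>\eps\|v\|^2\big)\le 2e^{-cn\eps^2/2},\qquad v\in\R^d,\quad \eps\in(0,1/3].
\end{equation}
We treat one subspace first and then all supports together.

\begin{lemma}\label{lem:local}
Let $V\subset\R^d$ be a subspace of dimension $m\ge1$ and let $\eps>0$. Assume that $\P(|q(v)|>\eps\|v\|^2)\le p$ for each $v\in V$. Then with probability at least $1-3^mp$,
\begin{equation}\label{eq:local}
|q(v)|\le\tfrac32\,\eps\|v\|^2\qquad\text{for all } v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the open unit ball of $V$ and normalise Lebesgue measure on $V$ by $\vol(B)=1$. By Fubini's theorem the random set
\[
D:=\{v\in 3B:\ |q(v)|>\eps\|v\|^2\}
\]
satisfies $\E\vol(D)\le 3^mp$. By Markov's inequality it is therefore enough to show that $\vol(D)\ge1$ whenever \eqref{eq:local} fails.

If it fails, then after rescaling there is $u\in V$ with $\|u\|=2$ and $|q(u)|>6\eps$. For every $z\in B$ the points $z-u$, $z$, $z+u$ lie in $3B$. At least one of them lies in $D$, since otherwise \eqref{eq:par} would give
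\[
2|q(u)|\le\eps\big(\|z+u\|^2+\|z-u\|^2+2\|z\|^2\big)=\eps\big(8+4\|z\|^2\big)<12\eps .
\]
As the balls $B-u$, $B$, $B+u$ are disjoint, we conclude that
\[
\vol(D)\ge\int_B\big(\one_D(z-u)+\one_D(z)+\one_D(z+u)\big)\,dz\ge1. \qedhere
\]
\end{proof}

Note that $q(v)$ is continuous in $(A,v)$, so all sets involved are measurable. The vector $u$ depends on $A$, but it is only used for one fixed realisation at a time. The shorter argument also has better constants. The four steps described in the introduction multiply $\eps$ by $(1-2\rho)^{-1}$, so they give \eqref{eq:local} for $\rho=1/6$, with $13^m$ in place of $3^m$.

The global estimate now follows from the usual union bound over supports \cite{BDDW,RSV}.

\begin{theorem}\label{thm:main}
Let $\dico\in\R^{d\times K}$, $1\le S\le K$, $\delta\in(0,1)$ and $t>0$. Let $A$ be a random $n\times d$ matrix satisfying \eqref{eq:conc}, and assume that
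\begin{equation}\label{eq:samples}
n\ge C\delta^{-2}\big(S\log(3eK/S)+\log2+t\big),
\qquad C=\frac1c\max\Big\{\frac92,\ 18\delta^2\Big\}.
\end{equation}
Then with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:drip}
\big|\,\|A\dico x\|^2-\|\dico x\|^2\big|\le\delta\|\dico x\|^2\qquad\text{for all $S$-sparse } x,
\end{equation}
and consequently $\delta_S(A\dico)\le\delta_S(\dico)+\delta(1+\delta_S(\dico))$.
\end{theorem}

\begin{proof}
Put $\eps=\min\{2\delta/3,\,1/3\}$, so that $\frac32\eps\le\delta$ and $c\eps^2/2=\delta^2/C$. The non-zero vectors $\dico x$ with $x$ $S$-sparse lie in at most $\binom KS\le(eK/S)^S$ subspaces of dimension at most $S$. We apply Lemma~\ref{lem:local} and \eqref{eq:conc2} to each of them. This shows that \eqref{eq:drip} fails with probability at most
\[
(eK/S)^S\cdot3^S\cdot2e^{-n\delta^2/C}\le e^{-t}.
\]
If \eqref{eq:drip} holds, then every $S$-sparse $x$ satisfies
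\[
\big|\,\|A\dico x\|^2-\|x\|^2\big|
\le\delta\|\dico x\|^2+\delta_S(\dico)\|x\|^2
\le\big(\delta(1+\delta_S(\dico))+\delta_S(\dico)\big)\|x\|^2. \qedhere
\]
\end{proof}

Property \eqref{eq:drip} requires nothing of the dictionary. It is the D-RIP of Cand\`es, Eldar, Needell and Randall \cite{CENR}, who verify it for random matrices by referring to the covering argument.

\section{Comparison with the Original Bounds}\label{sec:printed}

In \cite[Theorem~2.2]{RSV} the estimate \eqref{eq:goal} is asserted, with probability at least $1-e^{-t}$, under the condition
\begin{equation}\label{eq:printed}
n\ge\frac9c\,\delta^{-2}\Big(S\log(K/S)+\log\big(2e(1+12/\delta)\big)+t\Big).
\end{equation}
The proof given there applies \eqref{eq:conc} with $\eps=\delta/3$ to at most $(eK/S)^S(1+12/\delta)^S$ points. The condition that it establishes is thus
\begin{equation}\label{eq:derived}
n\ge\frac{18}c\,\delta^{-2}\Big(S\log(K/S)+S\log\big(e(1+12/\delta)\big)+\log2+t\Big).
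\end{equation}
In \eqref{eq:printed} a factor $S$ has been lost, and so has the factor $1/2$ in the exponent of \eqref{eq:conc}.

Since $C\le18/c$ and $3\le1+12/\delta$, condition \eqref{eq:derived} always implies \eqref{eq:samples}. So Theorem~\ref{thm:main} contains the corrected theorem in full and removes its term $S\log(1/\delta)$. If one prefers to read the hypothesis with exponent $-cn\eps^2$, as it is used in \cite{RSV}, then $c$ is replaced by $2c$ and our constant is at most $9/c$ for all $\delta$.

In fact we have gained enough to prove the printed version itself for sparse signals.

\begin{corollary}\label{cor:printed}
Let $A$ satisfy \eqref{eq:conc}, let $0<\delta<1/\sqrt2$ and put $\theta=\max\{1/2,\,2\delta^2\}$. Assume that $K/S\ge(3e)^{\theta/(1-\theta)}$; for $\delta\le1/2$ this just means $K\ge3eS$. Then \eqref{eq:printed} implies that \eqref{eq:goal} holds with probability at least $1-e^{-t}$.
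\end{corollary}

\begin{proof}
We have $C=9\theta/c$ with $\theta<1$, and the assumption on $K/S$ says that $\theta\log(3eK/S)\le\log(K/S)$. Hence \eqref{eq:printed} implies \eqref{eq:samples}.
\end{proof}

The restriction $K\ge3eS$ is usually automatic. Suppose that $\delta\le1/2$, $c\le9$, $S\le K/2$ and $n\le K$. Then \eqref{eq:printed} gives $r/\log r\ge4$ for $r=K/S$. Since $r/\log r<4$ on $[2,3e]$, it follows that $r>3e$.

For redundant dictionaries we also obtain the main application, \cite[Corollary~2.4]{RSV}, with no condition on $K/S$. The constants printed there are $138.51$ and about $5.57$, in place of $138$ and $2$ below.

\begin{corollary}
Let $\dico\in\R^{d\times K}$, $K>d$, have unit columns $\varphi_j$ and coherence $\mu=\max_{i\ne j}|\langle\varphi_i,\varphi_j\rangle|$. Let $A$ satisfy \eqref{eq:conc}, let $t>0$, and assume that $(S-1)\mu\le1/16$ and
\[
n\ge138\,c^{-1}\big(S\log(K/S)+2+t\big).
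\]
Then $\delta_S(A\dico)\le1/3$ with probability at least $1-e^{-t}$.
\end{corollary}

\begin{proof}
By Gershgorin's theorem the eigenvalues of the Gram matrix of any $k$ columns are within $(k-1)\mu$ of $1$. Taking $k=S$ gives $\delta_S(\dico)\le1/16$. As in \cite{RSV} we choose $\delta=13/51$, so that the right-hand side of \eqref{eq:goal} is at most $1/3$. It remains to check \eqref{eq:samples}, where now $C\delta^{-2}<69.3/c$.

For $S=1$ it follows from $\log(6e)<3$. For $S\ge2$ we take $k=K$. The full Gram matrix is singular, so $K-1\ge1/\mu\ge16(S-1)$ and hence $K\ge8.5\,S$. Therefore $\log(3eK/S)\le1.99\log(K/S)$, and \eqref{eq:samples} follows from $69.3\cdot1.99<138$.
\end{proof}

Two examples show that neither the restriction on $K/S$ nor that on $\delta$ can be dropped from Corollary~\ref{cor:printed}, whatever the method of proof.

\begin{example}[Sparsity close to $K$]
Let $\dico$ consist of the Dirac basis of $\R^d$ followed by one more unit vector, and let $S=d$, $K=d+1$. Then $\|\dico x\|^2\le2\|x\|^2$, so $\delta_S(\dico)\le1$ and the right-hand side of \eqref{eq:goal} is less than $3$. Since $S\log(K/S)\le1$, condition \eqref{eq:printed} is met by an $n$ that does not depend on $d$, even if $9/c$ is replaced by a larger constant. Let $A$ be a Bernoulli matrix with first row $a$. Then $\|Aa\|^2\ge\|a\|^4=(d/n)\|a\|^2$, and the $S$-sparse vector $x=(a,0)$ shows that $\delta_S(A\dico)\ge d/n-1$. For $d>4n$ the estimate \eqref{eq:goal} thus fails with probability one.
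\end{example}

\begin{example}[Large $\delta$]
Put $c=7/36$. Let $A$ be zero with probability $e^{-cn/18}$ and be drawn from the Gaussian ensemble otherwise. For $\eps<1/3$ and $w=e^{-cn\eps^2/2}$, the probability in \eqref{eq:conc} is at most $\min\{1,\,w+2w^2\}\le2w$, so \eqref{eq:conc} holds. Take $S=1$ and any dictionary of $K=2d$ unit vectors. Then $\delta_S(\dico)=0$ and \eqref{eq:goal} fails when $A=0$. A success probability of $1-e^{-t}$ therefore requires $n\ge18t/c$.

Now let $t=\sqrt d$ and $d\to\infty$. A condition of the form \eqref{eq:samples} or \eqref{eq:printed} with leading factor $C'\delta^{-2}$ allows $n=(C'\delta^{-2}+o(1))\,t$, so it can only be sufficient if $C'\ge18\delta^2/c$. This rules out $9/c$ for $\delta>1/\sqrt2$. It also shows that under the hypothesis \eqref{eq:conc} alone, the constant in Theorem~\ref{thm:main} is optimal for every $\delta\ge1/2$.
\end{example}

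\section{Conclusions \& Future Work}

We have seen that concentration for single vectors extends to a whole subspace by the parallelogram law and one exchange of integrals. This proves the theorem of \cite{RSV} on the isometry constants of $A\dico$ under the same hypothesis, without nets and with fewer measurements than the original argument needs. The separate results of \cite{RSV} on thresholding have not been considered here.

Two quantitative questions remain. We do not know the smallest base that can replace $3$ in Lemma~\ref{lem:local}. We have also not determined the smallest ratio $K/S$ from which on the printed condition \eqref{eq:printed} is sufficient.

\end{document}
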